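\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bwc}{\mathcal{B}_{\mathrm{wc}}}
\newcommand{\Bsup}{\mathcal{B}_{\mathrm{sup}}}
\newcommand{\Less}{\Lambda^{\mathrm{ess}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Concentration beyond compact windows]{Nonlinear time-frequency concentration beyond compact windows}
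\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Svela and Trapasso proved that the local $L^p$ concentration functional of a Cohen class distribution is weakly continuous, and so has optimizers, when the window operator is compact. We determine the exact range of this theorem among bounded windows. Weak continuity holds if and only if every compact perturbation of the window admits optimizers, and if and only if the window satisfies a Tauberian condition. For positive windows this condition just says that the Berezin transform vanishes at infinity. We also show that maximizing sequences are precompact for a dense open set of windows. We then classify the metaplectic windows: optimizers exist precisely when the symplectic matrix has no nontrivial Jordan block at the eigenvalue $1$. This solves the existence problem for the $\tau$-Wigner distributions, $0<\tau<1$. Finally, we prove the conjectured strict gap for the Wigner distribution, for every finite exponent and every region of finite positive measure.
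\end{abstract}

\subjclass[2020]{81S30, 42B10, 49R05, 47B07, 94A12}
\keywords{Time-frequency concentration, Cohen class, quantum harmonic analysis, metaplectic operators, $\tau$-Wigner distribution}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Optimal concentration in the Cohen class}
A quadratic time-frequency distribution is meant to show where the energy of a signal $f\in L^2(\rd)$ lies in phase space. Basic examples are the \emph{$\tau$-Wigner distributions}
\[
W_\tau f(x,\xi)=\int_{\rd}e^{-2\pi i\xi\cdot y}f(x+\tau y)\overline{f(x-(1-\tau)y)}\dd y,\qquad 0<\tau<1,
\]
among which $W=W_{1/2}$ is the Wigner distribution. Like the spectrograms and the Born--Jordan distribution, they belong to the \emph{Cohen class} of convolutions $Wf*\sigma$ \cite{Cohen}. Given $1\le p<\infty$ and a measurable set $\Omega\subset\rdd$ with $0<|\Omega|<\infty$, we ask whether some signal of unit energy maximizes the $L^p(\Omega)$ norm of such a distribution.

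This question was first studied one distribution at a time. Nicola, Romero and Trapasso \cite{NRT} obtained optimizers for spectrograms and for the ambiguity function. Stra, Svela and Trapasso did so for the Wigner distribution \cite{SST1} and, below a critical exponent, for the Born--Jordan distribution \cite{SST1,SST2}. Boundedness at the critical exponent for $d\ge3$ is due to Wang \cite{Wang}.

Two problems were left open in \cite{SST1}, both caused by interference between wave packets that escape to infinity. For $\tau=1/2$ the packets interact in pairs, and it was not known whether an escaping pair can reach the optimal value (an \emph{exotic optimizer}). For $\tau\ne1/2$ they interact along chains that may be infinite, and even the existence of optimizers was not known.

\subsection{Operator windows}
Quantum harmonic analysis (QHA) \cite{Werner,LS19} indexes the Cohen class by operators. Let $\cB$ and $\cK$ be the bounded and the compact operators on $L^2(\rd)$. For $z=(x,\xi)$ put $\pi(z)f(y)=e^{2\pi i\xi\cdot y}f(y-x)$ and $\alpha_z(S)=\pi(z)S\pi(z)^*$. A \emph{window} $S\in\cB$ defines
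\[
Q_Sf(z)=\langle\alpha_z(S)f,f\rangle,\qquad J_S(f)=\|Q_Sf\|_{L^p(\Omega)},\qquad \Lambda(S)=\sup_{\|f\|=1}J_S(f).
\]
The optimal value $\Lambda$ is a norm on $\cB$. The main theorem of Svela and Trapasso \cite[Theorem 1.1]{ST} states that \emph{if $S$ is compact, then $J_S$ is sequentially weakly continuous, $\Lambda(S)$ is attained and, for $S\ne0$, every normalized maximizing sequence has a strongly convergent subsequence.}

To go further, they introduce the essential concentration value
\[
\Less(S)=\sup\Big\{\limsup_{n\to\infty}J_S(f_n):\ \|f_n\|=1,\ f_n\rightharpoonup0\Big\}
\]
and three classes of windows: $\Bwc$, where $J_S$ is sequentially weakly continuous; $\Bsup$, where $\Lambda(S)$ is attained; and $\cG$, where the \emph{strict gap} $\Less(S)<\Lambda(S)$ holds. They show that $\Bwc=\ker\Less$ and that $\cG$ is an open subset of $\Bsup$, and they construct two families of noncompact windows in $\Bwc$ \cite[Section 5]{ST}. They expect the Wigner window to lie in $\cG$ for all $p$ and $\Omega$. They prove this for small sets and, when $p\ge2$, for sets that capture enough of the Gaussian mass \cite[Appendix A]{ST}.

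\subsection{Main results}
Our first result replaces compactness by necessary and sufficient conditions. Let $\varphi_0(y)=2^{d/4}e^{-\pi|y|^2}$ and $\varphi_z=\pi(z)\varphi_0$, and let $b_S(z)=\langle S\varphi_z,\varphi_z\rangle$ be the Berezin transform of $S$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $0<|\Omega|<\infty$. For $S\in\cB$ the following are equivalent.
\begin{enumerate}
\item[(a)] $J_S$ is sequentially weakly continuous.
\item[(b)] $\Lambda(S+K)$ is attained for every compact operator $K$.
\item[(c)] $S$ is a limit of compact operators in the norm $\Lambda$.
\item[(d)] $b_S$ vanishes at infinity, and $\Lambda(\alpha_h(S)-S)\to0$ as $h\to0$.
\end{enumerate}
These conditions do not depend on $p$ or $\Omega$. If they hold and $S\ne0$, every normalized maximizing sequence has a subsequence that converges strongly to an optimizer.
\end{theorem}

By (b), $\Bwc$ is the largest linear space of bounded windows that contains $\cK$ and on which the problem is always solvable. Condition (d) is the QHA compactness criterion of Luef and Skrettingland \cite{LS21}, with $\Lambda$ in place of the operator norm. Membership can often be decided on coherent states alone.

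\begin{theorem}\label{thm:test}
For every $S\in\cB$,
\[
\lim_{|z|\to\infty}\|S\varphi_z\|=0\quad\Longrightarrow\quad S\in\Bwc\quad\Longrightarrow\quad\lim_{|z|+|w|\to\infty}\langle S\varphi_z,\varphi_w\rangle=0 .
\]
The three conditions are equivalent if $\sup_z\int|\langle S\varphi_z,\varphi_w\rangle|^q\dd w<\infty$ for some $0<q<2$. If $S\ge0$, they are all equivalent to $b_S\in C_0(\rdd)$. In general neither implication can be reversed.
\end{theorem}

The first condition covers the compact windows and both noncompact families of \cite[Section 5]{ST}. If we ask only for optimizers and for compactness of maximizing sequences, the conclusion of the compact-window theorem turns out to be generic.

\begin{theorem}\label{thm:generic}
The windows for which every normalized maximizing sequence has a strongly convergent subsequence form the set $\cG$. This set is the interior of $\Bsup$, and it is dense in $\cB$ in the operator norm.
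\end{theorem}

The $\tau$-Wigner distributions are not weakly continuous, and genericity does not decide any particular window. We treat them within a larger family. Let $\rho(x,\xi)=e^{-\pi ix\cdot\xi}\pi(x,\xi)$. A unitary operator $U$ is \emph{metaplectic}, with matrix $A\in\mathrm{Sp}(2d,\R)$, if $U\rho(z)U^*=\rho(Az)$ for all $z$. For instance, with $\kappa=\tau/(\tau-1)$ and $U_\tau f(y)=|\kappa|^{d/2}f(\kappa y)$,
\begin{equation}\label{eq:tau}
W_\tau f=(\tau(1-\tau))^{-d/2}Q_{U_\tau}f,\qquad A_\tau=\mathrm{diag}(\kappa^{-1}I_d,\kappa I_d).
\end{equation}

\begin{theorem}\label{thm:meta}
Let $U$ be metaplectic with matrix $A$, let $1\le p<\infty$ and $0<|\Omega|<\infty$. Then $\Lambda(U)$ is attained if and only if $\ker(A-I)=\ker(A-I)^2$.
\end{theorem}

If $A$ fixes a vector $y\ne0$, then $J_U$ is invariant under the shifts $\rho(sy)$, $s\in\R$, so $U\notin\cG$. In the other direction we prove the following.

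\begin{theorem}\label{thm:gap}
Let $U$ be metaplectic with $\det(A-I)\ne0$, let $1\le p<\infty$ and $0<|\Omega|<\infty$. Then $\Less(U)<\Lambda(U)$ in each of the following cases:
\begin{enumerate}
\item[(i)] for every polynomial $k$ with integer coefficients, $k(A)$ is zero or invertible;
\item[(ii)] $U=U_\tau$ with $0<\tau<1$, and either $\Omega$ is bounded or $p=2$.
\end{enumerate}
\end{theorem}

Condition (i) holds for $A=-I$, which is the Wigner case. It also holds for the fractional Fourier transforms, and whenever $A$ has no algebraic eigenvalue. Since $\kappa<0$ in \eqref{eq:tau}, we obtain answers to both problems from \cite{SST1}, and the strict gap expected in \cite{ST}.

\begin{corollary}
Let $d\ge1$, $1\le p<\infty$ and $0<|\Omega|<\infty$. For every $\tau\in(0,1)$ the supremum $\sup_{\|f\|=1}\|W_\tau f\|_{L^p(\Omega)}$ is attained. For $\tau=1/2$ the strict gap holds: every normalized maximizing sequence has a strongly convergent subsequence, and there are no exotic optimizers.
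\end{corollary}

Two questions remain. We do not know whether $\det(A-I)\ne0$ alone implies the strict gap. For $W_\tau$, the undecided case is that of algebraic $\tau\ne1/2$ with $\Omega$ unbounded and $p\ne2$. We also have no criterion for attainment at a general nonmetaplectic window on the boundary of $\cG$.

Section~\ref{sec:prel} collects the background. Section~\ref{sec:pos} contains the existence results and Section~\ref{sec:neg} the nonexistence results; together they prove Theorem~\ref{thm:meta}. Theorems~\ref{thm:main}--\ref{thm:generic} are proved in Section~\ref{sec:struct}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The exponent $p$ and the set $\Omega$ are fixed as above. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\cB$ for the operator norm. Inner products are linear in the first entry, $(f\otimes g)h=\langle h,g\rangle f$, and $Q_S(f,g)(z)=\langle\alpha_z(S)f,g\rangle$. We denote by $\Pi_N$ the orthogonal projection onto the first $N$ vectors of a fixed orthonormal basis, with $\Pi_0=0$.

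\subsection{Time-frequency shifts}
We refer to \cite{Folland} for the facts in this subsection. With $[z,w]=x_z\cdot\xi_w-\xi_z\cdot x_w$, we have $\rho(z)^*=\rho(-z)$ and
\begin{equation}\label{eq:ccr}
\rho(z)\rho(w)=e^{-\pi i[z,w]}\rho(z+w),\qquad \rho(z)^*\rho(w)\rho(z)=e^{2\pi i[z,w]}\rho(w).
\end{equation}
For $f,g\in L^2(\rd)$ the function $z\mapsto\langle\rho(z)f,g\rangle$ belongs to $C_0(\rdd)$, and $\int|\langle f,\varphi_z\rangle|^2\dd z=\|f\|^2$. Every symplectic matrix has a metaplectic operator, unique up to a phase. In particular, for $y\ne0$ the group $s\mapsto\rho(sy)$ is unitarily equivalent to a group of modulations. Its spectral measure is therefore absolutely continuous, and $\rho(y)$ has no eigenvectors.

If $U$ is metaplectic with matrix $A$, then \eqref{eq:ccr} gives
\begin{equation}\label{eq:alphaU}
\alpha_z(U)=e^{\pi i[z,Az]}\rho((I-A)z)U .
\end{equation}

\subsection{Quantum harmonic analysis}
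For $F\in L^1(\rdd)$ and $S\in\cB$, let $F\star S=\int F(z)\alpha_z(S)\dd z$, as a weak integral. The anti-Wick operator $b\star(\varphi_0\otimes\varphi_0)$ is defined for every $b\in L^\infty(\rdd)$. Its norm is at most $\|b\|_\infty$, it is positive if $b\ge0$, it equals $\Id$ if $b=1$, and it is compact if $b\in C_0$. Put $\gamma(z)=e^{-\pi|z|^2}$. The first part of the next lemma is contained in the Tauberian theorem of \cite{LS21}.

\begin{lemma}\label{lem:gauss}
If $S\in\cB$ and $b_S\in C_0(\rdd)$, then $F\star S\in\cK$ for every $F\in L^1(\rdd)$. Moreover, for $f,g\in L^2(\rd)$,
\begin{equation}\label{eq:refined}
\int_{\rdd}\gamma(w)|\langle\rho(w)f,g\rangle|^2\dd w\le\|f\|^2\sup_z|\langle g,\varphi_z\rangle|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma\star S=b_S\star(\varphi_0\otimes\varphi_0)$, because both sides have Weyl symbol $a*W\varphi_0*W\varphi_0$, where $a$ is the symbol of $S$. So if $b_S\in C_0$, the closed translation-invariant subspace $\{F\in L^1:F\star S\in\cK\}$ contains $\gamma$. By Wiener's theorem it is all of $L^1$. Taking $S=f\otimes f$ and testing the identity on $g$, we see that the left-hand side of \eqref{eq:refined} equals $\int|\langle f,\varphi_z\rangle|^2|\langle g,\varphi_z\rangle|^2\dd z$.
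\end{proof}

\subsection{The essential concentration value}
The following facts are essentially in \cite[Sections 2 and 5]{ST}. We include the short proofs.

\begin{lemma}\label{lem:basic}
Let $S\in\cB$.
\begin{enumerate}
\item[(i)] $\Lambda$ is a norm and $\Less$ is a seminorm vanishing on $\cK$. They satisfy $\Less(S)\le\Lambda(S)\le|\Omega|^{1/p}\|S\|_\cB$ and $\Lambda(\alpha_h(S))=\Lambda(S)$.
\item[(ii)] If $\|f_n\|=1$ and $f_n\rightharpoonup f$, then $\limsup_nJ_S(f_n)\le J_S(f)+\Less(S)(1-\|f\|^2)$.
\item[(iii)] $S\in\Bwc$ if and only if $\Less(S)=0$. In this case $f_n\rightharpoonup f$ implies $Q_Sf_n\to Q_Sf$ in $L^p(\Omega)$.
\item[(iv)] If $S\in\cG$, every normalized maximizing sequence has a subsequence converging strongly to an optimizer. If $S\notin\cG$, there is a weakly null normalized maximizing sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\ne0$ and let $z_0$ be a density point of $\Omega$. By polarization $Q_Sf(z_0)\ne0$ for some $f$, and $J_S(f)>0$ by continuity. If $S$ is compact and $f_n\rightharpoonup0$, then $Q_Sf_n\to0$ pointwise and boundedly. The rest of (i) is immediate.

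If $r_n=f_n-f\rightharpoonup0$, then $Q_S(r_n,f)$ and $Q_S(f,r_n)$ tend to $0$ pointwise and boundedly. Hence $Q_Sf_n-Q_Sf-Q_Sr_n\to0$ in $L^p(\Omega)$. Since $\limsup J_S(r_n)\le\Less(S)\limsup\|r_n\|^2$, we get (ii) and (iii).

For a weak limit $f$ of a normalized maximizing sequence, (ii) gives $\Lambda(S)\le\Lambda(S)\|f\|^2+\Less(S)(1-\|f\|^2)$. If $S\in\cG$, this forces $\|f\|=1$, so the convergence is strong. If $S\notin\cG$, we can choose unit vectors $f_n$ with $\|\Pi_nf_n\|<1/n$ and $J_S(f_n)>\Lambda(S)-1/n$.
\end{proof}

\section{Positive existence results}\label{sec:pos}

\subsection{Windows that are small on coherent states}
For positive windows, \cite[Section 3]{ST} derives weak continuity from compactness of $\chi_\Omega\star S$. Applying that idea to $S^*S$ removes the positivity assumption.

\begin{prop}\label{prop:suff}
If $S\in\cB$ and $\|S\varphi_z\|\to0$ as $|z|\to\infty$, then $S\in\Bwc$.
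\end{prop}

\begin{proof}
The hypothesis says that $b_{S^*S}\in C_0$, so $\chi_\Omega\star(S^*S)$ is compact by Lemma~\ref{lem:gauss}. If $\|f_n\|=1$ and $f_n\rightharpoonup0$, then
\[
\int_\Omega|Q_Sf_n|^2\dd z\le\int_\Omega\|\alpha_z(S)f_n\|^2\dd z=\big\langle(\chi_\Omega\star(S^*S))f_n,f_n\big\rangle\to0 .
\]
The functions $Q_Sf_n$ are uniformly bounded, so they also tend to $0$ in $L^p(\Omega)$.
\end{proof}

\begin{example}
Let $S=\int U\dd\sigma(U)$, where $\sigma$ is a finite complex Borel measure on the metaplectic operators. Suppose that $\det(A-A')\ne0$ for $|\sigma|\otimes|\sigma|$-almost every pair $(U,U')$. By dominated convergence,
\[
\|S\varphi_z\|^2\le\iint|\langle\rho((A-A')z)U\varphi_0,U'\varphi_0\rangle|\dd|\sigma|(U)\dd|\sigma|(U')\to0,
\]
so $S\in\Bwc$. For $d=1$ this includes the Born--Jordan window and the nonatomic $\tau$-averages of \cite[Section 5]{ST}.
\end{example}

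\begin{example}\label{ex:unitary}
The class $\Bwc$ contains unitary operators. Let $M$ be the closed span of the Hermite functions whose total degree is a power of $2$, and let $T$ be a partial isometry with initial space $M$ and final space $M^\perp$. Then $\|T\varphi_z\|^2$ is the probability that a Poisson variable of mean $\lambda=\pi|z|^2$ is a power of $2$. The interval $(\lambda/2,3\lambda/2)$ contains at most two such powers, so this probability is $O(\lambda^{-1/2})$. Hence $T\in\Bwc$. Since $\Bwc$ is a linear space and $Q_{T^*}f=\overline{Q_Tf}$, the unitary operator $T+T^*$ belongs to $\Bwc$.
\end{example}

\subsection{Metaplectic windows}\label{sec:chains}
Fix a metaplectic operator $U$ with matrix $A$, and a nonzero finite positive measure $\nu$ on $\rdd$ that is absolutely continuous. Write $\|\cdot\|_\nu$ for the norm of $L^p(\nu)$, and set
\[
G(f,g)(w)=\langle\rho(w)Uf,g\rangle,\qquad L=\sup_{\|f\|=1}\|G(f,f)\|_\nu .
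\]
As in Lemma~\ref{lem:basic}(i), $0<L<\infty$. By \eqref{eq:ccr},
\begin{equation}\label{eq:cov}
\begin{split}
G(\rho(a)f,\rho(Aa)g)(w)&=e^{2\pi i[Aa,w]}G(f,g)(w),\\
|G(\rho(a)f,\rho(b)g)(w)|&=|G(f,g)(w+Aa-b)|.
\end{split}
\end{equation}

\begin{theorem}\label{thm:L}
The supremum $L$ is attained.
\end{theorem}

The identity and the parity operator give the existence theorems of \cite{NRT} and \cite{SST1}, respectively. We extract profiles as in \cite{NRT}, and we extend to chains the phase averaging used for pairs in \cite[Theorem 3.1]{SST1}.

By \eqref{eq:cov}, a packet at $A^{j-1}z$ interferes with one at $A^jz$, and their cross term oscillates with frequency $A^jz$. These frequencies may satisfy integer relations, which affect the limit of the $L^p$ norm. We record the relations in an ideal, and show that each limiting configuration of phases is dominated by actual signals.

Let $\cR=\Z[t,t^{-1}]$. To an ideal $\Gamma\subset\cR$ we attach three objects:
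\begin{itemize}
\item the integer $m\ge0$ with $\{j:t^j-1\in\Gamma\}=m\Z$, and the group $\Z_m=\Z/m\Z$ (so $\Z_0=\Z$);
\item the $A$-invariant subspace $V=\bigcap_{k\in\Gamma}\ker k(A)$ of $\rdd$;
\item the compact dual $H$ of the discrete group $\cR/\Gamma$, with its Haar probability measure.
\end{itemize}
We write $u^k$ for the value of $u\in H$ at $k\in\cR$, and $u_j=u^{t^j}$. For $z\in V$ and $w\in\rdd$ we define $\chi_z(w)\in H$ by
\[
\chi_z(w)^k=e^{2\pi i[k(A)z,w]} .
\]
Both $u_j$ and $A^jz$, for $z\in V$, depend only on $j\in\Z_m$. A \emph{chain} is a sequence $g\in\ell^2(\Z_m;L^2(\rd))$, with norm $\|g\|^2=\sum_j\|g_j\|^2$. For a chain $g$ we put
\[
G_j=G(g_{j-1},g_j),\qquad \Phi_g(w,u)=\sum_{j\in\Z_m}u_jG_j(w).
\]
The series converges uniformly, so $\Phi_g$ is bounded and continuous on $\rdd\times H$.

\begin{lemma}\label{lem:chain}
For every chain $g$ and all $z\in V$, $h\in H$,
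\[
\|\Phi_g(\cdot,h\chi_z(\cdot))\|_\nu\le L\|g\|^2 .
\]
If equality holds for some $g\ne0$, $z$ and $h$, then $L$ is attained.
\end{lemma}

\begin{proof}
Choose unimodular numbers $c$ and $\eta_j$, $j\in\Z_m$, with $\eta_{j-1}\overline{\eta_j}=ch_j$ for all $j$. This is possible with $c=1$ if $m=0$, and with $c^m\prod_jh_j=1$ if $m\ge1$. For $\zeta$ in the dual of $\Z_m$, viewed as a subgroup of the unit circle, put
\[
f_\zeta=\sum_j\zeta^j\eta_j\rho(A^jz)g_j ,
\]
with convergence in mean square in $\zeta$. Parseval's identity and \eqref{eq:cov} give
\[
\int\|f_\zeta\|^2\dd\zeta=\|g\|^2,\qquad\int\zeta\,G(f_\zeta,f_\zeta)(w)\dd\zeta=c\,\Phi_g(w,h\chi_z(w)).
\]
By Minkowski's inequality,
\[
\|\Phi_g(\cdot,h\chi_z(\cdot))\|_\nu\le\int\|G(f_\zeta,f_\zeta)\|_\nu\dd\zeta\le L\int\|f_\zeta\|^2\dd\zeta=L\|g\|^2 .
\]
In the case of equality, $\|G(f_\zeta,f_\zeta)\|_\nu=L\|f_\zeta\|^2$ for almost every $\zeta$, and $f_\zeta\ne0$ on a set of positive measure.
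\end{proof}

Call a chain \emph{extremal for $\Gamma$} if $\|g\|=1$ and $\int_H\|\Phi_g(\cdot,h)\|_\nu^p\dd h\ge L^p$. By Fubini's theorem and the invariance of Haar measure, this integral does not change when $h$ is replaced by $h\chi_z(\cdot)$ with $z\in V$. The new integrand is continuous in $h$ and at most $L^p$. Hence every extremal chain satisfies
\begin{equation}\label{eq:allz}
\|\Phi_g(\cdot,h\chi_z(\cdot))\|_\nu=L\qquad\text{for all }z\in V,\ h\in H .
\end{equation}
Theorem~\ref{thm:L} therefore follows from Lemma~\ref{lem:chain} and the next proposition.

\begin{prop}\label{prop:extract}
There are an ideal $\Gamma$ with $\Gamma=\{k\in\cR:k(A)V=\{0\}\}$ and a chain that is extremal for $\Gamma$. If $L$ has a weakly null normalized maximizing sequence, one can take $V\ne\{0\}$.
\end{prop}

\begin{proof}
Let $(f_n)$ be a normalized maximizing sequence. We pass to subsequences freely.

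\smallskip\noindent\textbf{Step 1.} \emph{Choice of the ideal.}
If $\sup_z|\langle f_n,\varphi_z\rangle|\to0$, then \eqref{eq:refined} gives $G(f_n,f_n)\to0$ almost everywhere along a subsequence. Dominated convergence would then yield $L=0$. So there are points $z_n$ such that $\rho(z_n)^*f_n$ has a nonzero weak limit.

Since $\cR$ is countable, we may assume that for each $k\in\cR$ the sequence $k(A)z_n$ either converges or tends to infinity. The $k$ for which it converges form an ideal $\Gamma$. Write $z_n=z_n'+z_n''$ with $z_n'\in V$ and $z_n''\in V^\perp$. Finitely many $k_i\in\Gamma$ suffice to define $V$, and $z\mapsto(k_i(A)z)_i$ is injective on $V^\perp$. Hence $z_n''$ converges. Replacing $z_n$ by $z_n'$ changes the weak limit only by a shift and a phase, so we may assume that
\begin{equation}\label{eq:zn}
z_n\in V,\qquad |k(A)z_n|\to\infty\quad\text{for every }k\notin\Gamma .
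\end{equation}
In particular, $\Gamma$ is the annihilator of $V$. If $f_n\rightharpoonup0$, the $z_n$ cannot all vanish, so $V\ne\{0\}$.

\smallskip\noindent\textbf{Step 2.} \emph{Splitting off a chain.}
We may assume that $\rho(A^jz_n)^*f_n\rightharpoonup g_j$ for every $j\in\Z_m$, where $g_0\ne0$. For a finite set $X\subset\Z_m$ put
\[
r_n=f_n-\sum_{j\in X}\rho(A^jz_n)g_j .
\]
By \eqref{eq:zn}, $|A^iz_n-A^jz_n|\to\infty$ whenever $i\ne j$ in $\Z_m$. Therefore $\rho(A^jz_n)^*r_n$ tends weakly to $0$ for $j\in X$ and to $g_j$ for $j\notin X$. Also $\|r_n\|^2\to1-\sum_{j\in X}\|g_j\|^2$, so $g$ is a chain with $0<\|g\|\le1$.

Now expand $G(f_n,f_n)$ and apply \eqref{eq:cov}. The term with packets $i,j\in X$ tends to zero unless $i=j-1$. A term with one packet and $r_n$ survives only when the neighbouring index lies outside $X$. Thus
\[
G(f_n,f_n)(w)=G(r_n,r_n)(w)+\sum_{j:\,\{j-1,j\}\cap X\ne\emptyset}e^{2\pi i[A^jz_n,w]}G_j(w)+o(1),
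\]
where the error tends to $0$ pointwise and boundedly. The sum differs from $\Phi_g(w,\chi_{z_n}(w))$ by at most $\sum_{j\notin X}\|g_{j-1}\|\|g_j\|$. We take norms, use $\|G(r_n,r_n)\|_\nu\le L\|r_n\|^2$, let $n\to\infty$, and then let $X$ increase to $\Z_m$. The result is
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\|\Phi_g(\cdot,\chi_{z_n}(\cdot))\|_\nu\ge L\|g\|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Equidistribution.}
For every $\Theta\in L^1(\nu;C(H))$,
\[
\int\Theta(w,\chi_{z_n}(w))\dd\nu(w)\to\int\!\!\int_H\Theta(w,h)\dd h\dd\nu(w).
\]
By density it suffices to check this for $\Theta(w,u)=\theta(w)u^k$. The case $k\in\Gamma$ is trivial. For $k\notin\Gamma$ it follows from \eqref{eq:zn} and the Riemann--Lebesgue lemma. Taking $\Theta=|\Phi_g|^p$ and using \eqref{eq:liminf}, we see that $g/\|g\|$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}, sufficiency]
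Suppose that $\ker(A-I)=\ker(A-I)^2$. Then $\rdd$ is the direct sum of $\ker(A-I)$ and $\operatorname{ran}(A-I)$. These $A$-invariant subspaces are symplectically orthogonal, hence symplectic. Conjugating $U$ by a metaplectic operator only replaces $\Omega$ by a symplectic image. So we may assume that $U=\Id\otimes U'$ on $L^2(\R^{d''})\otimes L^2(\R^{d'})$, where the matrix $A'$ of $U'$ has $\det(A'-I)\ne0$. If $d'=0$, then $U$ is a scalar and every unit vector is an optimizer.

Otherwise, let $\nu$ be the image of $\chi_\Omega\dd z$ under $(z'',z')\mapsto(I-A')z'$. This measure is finite, nonzero and absolutely continuous on $\R^{2d'}$. Define $G$ and $L$ from $U'$ and $\nu$. By \eqref{eq:alphaU} and Minkowski's inequality,
\[
J_U(f)=\Big\|\int G\big(f(x'',\cdot),f(x'',\cdot)\big)\dd x''\Big\|_\nu\le L\|f\|^2 .
\]
Equality holds for $f(x'',x')=\varphi_0(x'')f'(x')$, where $f'$ is an optimizer given by Theorem~\ref{thm:L}. If $d''=0$, simply take $f=f'$.
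\end{proof}

\section{Negative results}\label{sec:neg}

\subsection{Compact perturbations without optimizers}
It is shown in \cite[Section 4]{ST} that $\Id-\varphi_0\otimes\varphi_0$ has no optimizer. We prove that every window outside $\Bwc$ can be spoiled by a compact perturbation. The construction follows the pattern of best approximation by compact operators \cite{HK,ABJS}, with a quasicentral cutoff in the spirit of \cite{Arveson}. The additional task is to make the inequality strict at every vector.

Throughout this subsection $S\in\cB$ is fixed and $\ell=\Less(S)$. Note that $\Less(S')=\ell$ for every $S'\in S+\cK$.

\begin{lemma}\label{lem:A}
Let $S'\in S+\cK$, let $D\ge0$ be compact, and let $\eta\ge0$. Suppose that $J_{S'}(f)+\langle Df,f\rangle\le\ell+\eta$ for all unit vectors $f$. Then, for every $\varepsilon>0$ and all large $N$,
\[
J_{S'}(f)+\langle Df,f\rangle\le\ell+\varepsilon+\eta\|\Pi_Nf\|^2\qquad(\|f\|=1).
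\]
\end{lemma}

\begin{proof}
Otherwise there are $N_n\to\infty$ and unit vectors $f_n\rightharpoonup f$ that violate the inequality with $N=N_n$. Since $\Pi_{N_n}f_n\rightharpoonup f$, we have $\liminf\|\Pi_{N_n}f_n\|\ge\|f\|$. Lemma~\ref{lem:basic}(ii) then gives
\[
\ell+\varepsilon+\eta\|f\|^2\le J_{S'}(f)+\langle Df,f\rangle+\ell(1-\|f\|^2)\le\ell+\eta\|f\|^2,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:B}
For every $N\ge0$ and $\varepsilon>0$ there is $S'\in S+\cK$ with $\|S'\|_\cB\le\|S\|_\cB$ and
\[
J_{S'}(f)\le\ell+\varepsilon-\ell\|\Pi_Nf\|^2\qquad(\|f\|=1).
\]
\end{lemma}

\begin{proof}
Let $\theta_R(z)=\min\{1,|z|/R\}$ and $C_R=\theta_R\star(\varphi_0\otimes\varphi_0)$. Then $0\le C_R\le\Id$, the operator $\Id-C_R$ is compact, and $C_R\to0$ strongly as $R\to\infty$. Moreover $\|\alpha_z(C_R)-C_R\|_\cB\le\theta_R(z)$. So $S_R=C_RSC_R\in S+\cK$ satisfies
\[
|Q_{S_R}f(z)-Q_S(C_Rf)(z)|\le2\|S\|_\cB\,\theta_R(z)\qquad(\|f\|=1).
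\]
Apply Lemma~\ref{lem:A} to $S$, with $D=0$ and $\eta=\Lambda(S)-\ell$. By homogeneity, we get an integer $N'$, independent of $R$, such that
\[
J_{S_R}(f)\le(\ell+\varepsilon/2)\|C_Rf\|^2+\eta\|\Pi_{N'}C_R\|_\cB^2+2\|S\|_\cB\|\theta_R\|_{L^p(\Omega)} .
\]
The last two terms tend to $0$ as $R\to\infty$. Also $\|C_Rf\|\le(1-\|\Pi_Nf\|^2)^{1/2}+\|C_R\Pi_N\|_\cB$, and $\|C_R\Pi_N\|_\cB\to0$. So $S'=S_R$ works for large $R$.
\end{proof}

\begin{prop}\label{prop:spoil}
We have $\inf_{K\in\cK}\Lambda(S+K)=\ell$. If $\ell>0$, there is $S_*\in S+\cK$ such that $J_{S_*}(f)<\ell$ for every unit vector $f$. In particular $\Lambda(S_*)=\ell$, and this value is not attained.
\end{prop}

\begin{proof}
The first claim follows from $\Lambda(S+K)\ge\Less(S+K)=\ell$ and Lemma~\ref{lem:B} with $N=0$.

Let $\ell>0$ and $c_n=2^{-n}$. We construct $S_n\in S+\cK$ with $\|S_n\|_\cB\le\|S\|_\cB$, and finite-rank operators $D_n\ge0$, such that
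\begin{equation}\label{eq:ind}
J_{S_n}(f)+\langle D_nf,f\rangle\le\ell(1+c_n)\qquad(\|f\|=1).
\end{equation}
Lemma~\ref{lem:B} provides $S_1$, with $D_1=0$. Given $S_n$ and $D_n$, Lemmas~\ref{lem:A} and~\ref{lem:B} provide first $N_n\ge n$ and then $S_n'\in S+\cK$, with $\|S_n'\|_\cB\le\|S\|_\cB$, such that for unit vectors $f$
\begin{align*}
J_{S_n}(f)+\langle D_nf,f\rangle&\le\ell(1+c_{n+1})+\ell c_n\|\Pi_{N_n}f\|^2,\\
J_{S_n'}(f)&\le\ell(1+c_{n+1})-\ell\|\Pi_{N_n}f\|^2 .
\end{align*}
Averaging with weights $1-c_n$ and $c_n$ gives \eqref{eq:ind} for
\[
S_{n+1}=(1-c_n)S_n+c_nS_n',\qquad D_{n+1}=(1-c_n)D_n+\ell c_n^2\Pi_{N_n}.
\]

Since $\|S_{n+1}-S_n\|_\cB\le2c_n\|S\|_\cB$, the operators $S_n$ converge in norm to some $S_*\in S+\cK$. Put $\delta=\prod_n(1-c_n)>0$. Then $D_i\ge\delta\ell c_n^2\Pi_{N_n}$ for all $i>n$. Passing to the limit in \eqref{eq:ind}, we find
\[
J_{S_*}(f)\le\ell-\delta\ell c_n^2\|\Pi_{N_n}f\|^2\qquad\text{for every }n .
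\]
For each unit vector $f$, the right-hand side is less than $\ell$ when $n$ is large.
\end{proof}

\subsection{Jordan blocks}
Here the obstruction is a continuous family of projections that commute with all shifts of the window.

\begin{proof}[Proof of Theorem~\ref{thm:meta}, necessity]
Suppose that $y=(I-A)y'\ne0$ and $Ay=y$. Then $[y,(I-A)z]=[y,z]-[Ay,Az]=0$ for all $z$. By \eqref{eq:alphaU}, the group $\rho(sy)=\int e^{2\pi is\lambda}\dd E(\lambda)$ commutes with every $\alpha_z(U)$. Assume that $f$ is a normalized optimizer, and consider the absolutely continuous complex measures on $\R$ given by
\[
\mu_z(X)=\langle\alpha_z(U)E(X)f,f\rangle=Q_U(E(X)f)(z).
\]
For each interval $X$,
\[
\Lambda(U)=\|\mu_z(\R)\|_{L^p_z(\Omega)}\le\big\||\mu_z(X)|+|\mu_z(\R\setminus X)|\big\|_{L^p_z(\Omega)}\le\Lambda(U),
\]
because $\|E(X)f\|^2+\|E(\R\setminus X)f\|^2=1$. So for almost every $z\in\Omega$ we have $|\mu_z(X)|+|\mu_z(\R\setminus X)|=|\mu_z(\R)|$ for all intervals $X$ with rational endpoints. The set $\Omega'$ of such $z$ with $Q_Uf(z)\ne0$ has positive measure.

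For $z\in\Omega'$, the measure $\mu_z/Q_Uf(z)$ is nonnegative on these intervals, so it is an absolutely continuous probability measure. Its Fourier transform has modulus less than $1$ away from the origin. Together with \eqref{eq:alphaU}, this gives
\[
|Q_Uf(z+sy')|=|\langle\alpha_z(U)\rho(sy)f,f\rangle|<|Q_Uf(z)|\qquad(z\in\Omega',\ s\ne0).
\]
By Fubini's theorem, $\Omega'$ contains two distinct points on a line parallel to $y'$. Applying the inequality at both points gives a contradiction.
\end{proof}

\section{Structure of the classes of windows}\label{sec:struct}

\subsection{The weakly continuous class}
We first show that the choice of $p$ and $\Omega$ is irrelevant.

\begin{lemma}\label{lem:indep}
The class $\Bwc$ does not depend on $p$ or $\Omega$. If $S\in\Bwc$, then $\langle S\varphi_z,\varphi_w\rangle\to0$ as $|z|+|w|\to\infty$.
\end{lemma}

\begin{proof}
Let $S\in\Bwc$ for one pair $(p,\Omega)$, and let $f_n\rightharpoonup0$. For each $y$ the sequence $\pi(y)f_n$ is weakly null, so $\int_\Omega|Q_Sf_n(z-y)|\dd z\to0$, boundedly in $y$. Integrating against $\gamma(y)$ gives $\int|Q_Sf_n|\,(\chi_\Omega*\gamma)\dd z\to0$. The weight is continuous and strictly positive, so $Q_Sf_n\to0$ in $L^1_{\mathrm{loc}}$. Being uniformly bounded, $Q_Sf_n$ tends to $0$ in $L^q(\Omega')$ for all $1\le q<\infty$ and all $\Omega'$ of finite measure.

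Now let $|z_n|+|w_n|\to\infty$. Along a subsequence, $\varphi_{z_n}$ and $\varphi_{w_n}$ converge weakly and at least one limit is $0$. By Lemma~\ref{lem:basic}(iii) and polarization, $Q_S(\varphi_{z_n},\varphi_{w_n})\to0$ in $L^1_{\mathrm{loc}}$. The functions
\[
v\mapsto|Q_S(\varphi_{z_n},\varphi_{w_n})(v)|=|\langle S\pi(z_n)\pi(v)^*\varphi_0,\pi(w_n)\pi(v)^*\varphi_0\rangle|
\]
are equicontinuous, so their values at $v=0$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(iii), condition (a) means that $\Less(S)=0$. It is equivalent to (c) by Proposition~\ref{prop:spoil}, which also shows that (b) implies (a). If (a) holds and $K\in\cK$, then $\Less(S+K)=0$, so $S+K$ is zero or lies in $\cG$. This gives (b) and, by Lemma~\ref{lem:basic}(iv), the last assertion of the theorem. Independence of $p$ and $\Omega$ is Lemma~\ref{lem:indep}.

Assume (a) and (c). Then $b_S\in C_0$ by Lemma~\ref{lem:indep}. For $K\in\cK$,
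\[
\Lambda(\alpha_h(S)-S)\le2\Lambda(S-K)+|\Omega|^{1/p}\|\alpha_h(K)-K\|_\cB ,
\]
and the last term tends to $0$ as $h\to0$. This proves (d).

Conversely, assume (d), and let $F_r$ be the indicator function of the ball $\{|h|<r\}$, normalized in $L^1$. Then $F_r\star S$ is compact by Lemma~\ref{lem:gauss}. Minkowski's inequality gives
\[
\Lambda(F_r\star S-S)\le\sup_{|h|<r}\Lambda(\alpha_h(S)-S)\to0\qquad(r\to0),
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The two implications are Proposition~\ref{prop:suff} and Lemma~\ref{lem:indep}. The stated equivalences follow from
\[
\|S\varphi_z\|^2\le\sup_w|\langle S\varphi_z,\varphi_w\rangle|^{2-q}\int|\langle S\varphi_z,\varphi_w\rangle|^q\dd w
\]
and, for $S\ge0$, from $\|S\varphi_z\|^2\le\|S\|_\cB\,b_S(z)$. Example~\ref{ex:unitary} shows that the first implication cannot be reversed.

For the second one, let $a_j(x)=e^{-\pi(1-ij)|x|^2}$, $j\ge1$, so that $\|\widehat{a_j}\|_\infty\le j^{-d/2}$. Fix a unit vector $\psi$ whose Fourier transform is supported in the unit ball, and put $\psi_j(x)=R_j^{d/2}\psi(R_jx)$. By uniform continuity of $a_j$ we can choose $R_j\ge j$ so large that
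\[
\sup_x\Big|\int a_j(y)|\psi_j(y+x)|^2\dd y-a_j(-x)\Big|\le1/j .
\]
Choose disjoint balls $B_j=B(\xi_j,2R_j)$, and let $E_j$ be the projection onto the functions with Fourier transform supported in $B_j$. Regard $a_j$ as a multiplication operator and set $S=\sum_jE_ja_jE_j$. Then $\|S\|_\cB\le1$, each summand is Hilbert--Schmidt, and
\[
\sum_{j>N}|\langle a_jE_j\varphi_z,E_j\varphi_w\rangle|\le\sum_{j>N}\|\widehat{a_j}\|_\infty\|\widehat{\varphi_z}\|_{L^1(B_j)}\|\widehat{\varphi_w}\|_{L^1(B_j)}\le N^{-d/2}\|\widehat{\varphi_0}\|_{L^1}^2 .
\]
Hence $\langle S\varphi_z,\varphi_w\rangle\to0$ as $|z|+|w|\to\infty$.

On the other hand, the vectors $f_j=\pi(0,\xi_j)\psi_j$ are orthonormal. For $|\xi|\le R_j$, the vector $\pi(x,\xi)^*f_j$ lies in the range of $E_j$, so $Q_Sf_j(x,\xi)=\int a_j(y)|\psi_j(y+x)|^2\dd y$. Thus $|Q_Sf_j(x,\xi)|\to e^{-\pi|x|^2}$ pointwise, and $S\notin\Bwc$.
\end{proof}

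\subsection{Generic windows}
Theorem~\ref{thm:generic} is an analogue of the density theorems for operators that attain their norm or their numerical radius \cite{Lindenstrauss,BS}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The first assertion is Lemma~\ref{lem:basic}(iv). The set $\cG\subset\Bsup$ is open because $\Lambda$ and $\Less$ are norm continuous.

Let $S\notin\cG$ be nonzero, so that $\ell=\Less(S)=\Lambda(S)>0$, and take $S_*$ from Proposition~\ref{prop:spoil}. For $0<s\le1$, the window $S_s=(1-s)S+sS_*$ satisfies $J_{S_s}(f)<\ell=\Less(S_s)$ for every unit vector $f$. Hence $S_s\notin\Bsup$, and $S$ is not an interior point of $\Bsup$. Neither is $0$, since it is a limit of nonzero multiples of any window without optimizers.

For density, let $S\ne0$ and $\varepsilon>0$. Choose a unit vector $f$ with $(1+\varepsilon)J_S(f)>\Lambda(S)$, and put $T_N=S+\varepsilon\Pi_NS\Pi_N$. Then $T_N\to(1+\varepsilon)S$ strongly, so $J_{T_N}(f)\to(1+\varepsilon)J_S(f)$. For large $N$ we get
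\[
\Lambda(T_N)>\Lambda(S)\ge\Less(S)=\Less(T_N).
\]
Thus $T_N\in\cG$ and $\|T_N-S\|_\cB\le\varepsilon\|S\|_\cB$.
\end{proof}

\section{The strict gap for metaplectic windows}\label{sec:gap}

Let $\det(A-I)\ne0$, and let $\nu$ be the image of $\chi_\Omega\dd z$ under $I-A$. In the notation of Section~\ref{sec:chains}, $J_U(f)=\|G(f,f)\|_\nu$ and $L=\Lambda(U)$. The point is that \eqref{eq:allz} holds for \emph{all} $z\in V$. An extremal chain thus solves a whole family of Euler--Lagrange equations, and we can take the Fourier transform in $z$.

Let $g$ be extremal for an ideal $\Gamma$ with $V\ne\{0\}$. Then $t-1\notin\Gamma$, so $m\ne1$. Define
\[
\Psi=L^{1-p}|\Phi_g|^{p-2}\Phi_g,\qquad\Psi_k(w)=\int_H\Psi(w,u)\overline{u^k}\dd u\quad(k\in\cR),
\]
with $\Psi=0$ where $\Phi_g=0$. These functions are uniformly bounded, and $\Psi_k$ depends only on $k$ modulo $\Gamma$.

\begin{lemma}\label{lem:EL}
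For all $j$, all $k\notin\Gamma$ and all $y\in k(A)V$,
\begin{equation}\label{eq:EL}
\int e^{2\pi i[y,w]}\Big(\overline{\Psi_{t^j+k}(w)}\,\rho(w)Ug_{j-1}+\Psi_{t^{j+1}-k}(w)\,U^*\rho(w)^*g_{j+1}\Big)\dd\nu(w)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in V$ and $h\in H$, and write $u=u(w)=h\chi_z(w)$. By \eqref{eq:allz}, the function $w\mapsto\Psi(w,u(w))$ has norm at most $1$ in $L^{p'}(\nu)$. H\"older's inequality and Lemma~\ref{lem:chain} give
\[
\operatorname{Re}\int\overline{\Psi(w,u)}\,\Phi_{g'}(w,u)\dd\nu(w)\le L\|g'\|^2
\]
for every chain $g'$, with equality at $g'=g$. Both sides are real quadratic forms in $g'$. Their first variations in the $j$th component agree at $g$, which means that
\[
\int\Big(\overline{\Psi(w,u)}\,u_j\,\rho(w)Ug_{j-1}+\Psi(w,u)\,\overline{u_{j+1}}\,U^*\rho(w)^*g_{j+1}\Big)\dd\nu(w)=2Lg_j .
\]
Multiply by $h^k=u^ke^{-2\pi i[k(A)z,w]}$ and integrate over $h\in H$. The right-hand side vanishes because $k\notin\Gamma$, and we obtain \eqref{eq:EL} with $y=-k(A)z$.
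\end{proof}

\begin{lemma}\label{lem:full}
Let $\Gamma$ be an ideal with $V=\rdd$. If $A=-I$, assume also that $t+1\in\Gamma$. Then no chain is extremal for $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $g$ is extremal. Then
\[
L=\int\!\!\int_H\overline\Psi\,\Phi_g\dd u\dd\nu=\sum_l\int\overline{\Psi_{t^l}}\,G_l\dd\nu .
\]
So for some $l$ we have $g_l\ne0$, and $\Psi_{t^l}\ne0$ on a set of positive $\nu$-measure. Apply Lemma~\ref{lem:EL} with $j=l+1$ and $k=t^l-t^{l+1}$. The matrix $k(A)=A^l(I-A)$ is invertible, so $k\notin\Gamma$ and \eqref{eq:EL} holds for all $y\in\rdd$. Put $k'=t^{l+2}+t^{l+1}-t^l$. By uniqueness of the Fourier transform,
\begin{equation}\label{eq:pointwise}
\overline{\Psi_{t^l}(w)}\,\rho(w)Ug_l+\Psi_{k'}(w)\,U^*\rho(w)^*g_{l+2}=0\qquad\nu\text{-a.e.}
\end{equation}

Suppose that $A\ne-I$. For $w$ in a set of positive Lebesgue measure, \eqref{eq:pointwise} shows that $g_{l+2}$ is a nonzero multiple of $\rho(w)U\rho(w)Ug_l$, hence of $\rho((I+A)w)U^2g_l$. For any two points $w,w'$ of this set, $U^2g_l$ is then an eigenvector of $\rho((I+A)(w-w'))$. Therefore $(I+A)(w-w')=0$. The set lies in a proper affine subspace, which is impossible.

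Suppose that $A=-I$. Multiplying $U$ by a phase does not affect extremality, so we may take $U$ to be the parity operator. Then $\rho(w)U$ is self-adjoint. Since $t+1\in\Gamma$, we have $m=2$, $u_1=\overline{u_0}$ and $G_1=\overline{G_0}$. Hence $\Phi_g$ and $\Psi$ are real. Moreover $k'\equiv-t^l$ modulo $\Gamma$, so $\Psi_{k'}=\overline{\Psi_{t^l}}$. Equation \eqref{eq:pointwise} becomes $2\overline{\Psi_{t^l}(w)}\rho(w)Ug_l=0$, contrary to the choice of $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that the strict gap fails. Lemma~\ref{lem:basic}(iv) and Proposition~\ref{prop:extract} give an ideal $\Gamma$, equal to the annihilator of its space $V\ne\{0\}$, and an extremal chain $g$. If $A=-I$, then $t+1\in\Gamma$. So Lemma~\ref{lem:full} applies and shows that $V\ne\rdd$.

In case (i), each $k\in\Gamma$ gives a singular matrix $k(A)$, which must be zero. Hence $V=\rdd$, a contradiction.

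In case (ii) we may assume that $\tau\ne1/2$, so $\kappa\ne\pm1$. By \eqref{eq:tau}, $m=0$ and $V$ is $\{0\}\times\rd$ or $\rd\times\{0\}$. We will show that $g$ is also extremal for the zero ideal. The space attached to that ideal is $\rdd$, so this contradicts Lemma~\ref{lem:full}. For both ideals the functions $u\mapsto u_j$, $j\in\Z$, are distinct characters. If $p=2$, the integral that defines extremality equals $\sum_j\|G_j\|_\nu^2$ for both, and we are done.

Let $\Omega$ be bounded. It suffices to prove that for $\nu$-almost every $w$ at most one $G_j(w)$ is nonzero, since then $|\Phi_g(w,u)|$ does not depend on the phases $u_j$. Conjugating by the Fourier transform if necessary, which replaces $\kappa$ by $\kappa^{-1}$ and rotates $\Omega$, we may assume that $V=\{0\}\times\rd$. Then $\rho(y)$ is a modulation for $y\in V$. Since $A$ is scalar on $V$, we have $k(A)V=V$ for every $k\notin\Gamma$.

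Put $T_k=\int\overline{\Psi_k(w)}\rho(w)\dd\nu(w)$; these operators are uniformly bounded. By \eqref{eq:ccr}, equation \eqref{eq:EL} reads
\[
\rho(y)^*T_{t^j+k}\rho(y)Ug_{j-1}=-U^*\rho(y)T_{t^{j+1}-k}^*\rho(y)^*g_{j+1}\qquad(y\in V,\ k\notin\Gamma).
\]
Pairing with $\rho(v)g_j$, $v\in V$, gives
\[
|\langle T_{t^j+k}\rho(y)Ug_{j-1},\rho(y+v)g_j\rangle|=|\langle T_{t^{j+1}-k}\rho(Av-y)Ug_j,\rho(-y)g_{j+1}\rangle| .
\]
Both $(y,y+v)$ and $(Av-y,-y)$ range over all of $V\times V$. Therefore the numbers
\[
\beta_j(k)=\sup_{y,y'\in V}|\langle T_{t^j+k}\rho(y)Ug_{j-1},\rho(y')g_j\rangle|
\]
satisfy $\beta_j(k)=\beta_{j+1}(-k)$ for $k\notin\Gamma$. But $\beta_j(\pm k)\le C\|g_{j-1}\|\|g_j\|\to0$ as $j\to\infty$. So $\beta_j(k)=0$ for all $j$ and all $k\notin\Gamma$.

Write $\dd\nu=\omega(a,b)\dd a\dd b$, where $\omega$ is bounded and has bounded support. Then
\[
T_kf(x)=\int K_k(a,x)f(x-a)\dd a,\qquad K_k(a,x)=\int\overline{\Psi_k(a,b)}\,\omega(a,b)e^{2\pi ib\cdot(x-a/2)}\dd b .
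\]
Let $k-t^j\notin\Gamma$. The identity $\beta_j(k-t^j)=0$ says that the integrable function
\[
(a,x)\mapsto K_k(a,x)\,Ug_{j-1}(x-a)\,\overline{g_j(x)}
\]
has zero Fourier transform, so it vanishes almost everywhere. Each $K_k(a,\cdot)$ is real analytic, so it vanishes either identically or only on a null set. Hence, for almost every $a$, either $\Psi_k(a,\cdot)\omega(a,\cdot)=0$ almost everywhere or $G_j(a,\cdot)=0$. In other words,
\[
\Psi_kG_j=0\quad\nu\text{-a.e.}\qquad\text{whenever }k-t^j\notin\Gamma .
\]

Let $w$ lie outside these countably many null sets, and suppose that $G_j(w)G_l(w)\ne0$ with $j\ne l$. No $k$ is congruent to both $t^j$ and $t^l$ modulo $\Gamma$, so $\Psi_k(w)=0$ for all $k$. Then $\Phi_g(w,\cdot)=0$ on $H$. This is impossible, because $G_j(w)$ is one of its Fourier coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

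\bibitem{ABJS} S. Axler, I. D. Berg, N. Jewell and A. Shields, \emph{Approximation by compact operators and the space $H^\infty+C$}, Ann. of Math. \textbf{109} (1979), 601--612.

\bibitem{BS} I. D. Berg and B. Sims, \emph{Denseness of operators which attain their numerical radius}, J. Austral. Math. Soc. Ser. A \textbf{36} (1984), 130--133.

\bibitem{Cohen} L. Cohen, \emph{Generalized phase-space distribution functions}, J. Math. Phys. \textbf{7} (1966), 781--786.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{HK} R. B. Holmes and B. R. Kripke, \emph{Best approximation by compact operators}, Indiana Univ. Math. J. \textbf{21} (1971/72), 255--263.

\bibitem{Lindenstrauss} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{LS19} F. Luef and E. Skrettingland, \emph{Mixed-state localization operators: Cohen's class and trace class operators}, J. Fourier Anal. Appl. \textbf{25} (2019), 2064--2108.

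\bibitem{LS21} F. Luef and E. Skrettingland, \emph{A Wiener Tauberian theorem for operators and functions}, J. Funct. Anal. \textbf{280} (2021), 108883.

\bibitem{NRT} F. Nicola, J. L. Romero and S. I. Trapasso, \emph{On the existence of optimizers for time-frequency concentration problems}, Calc. Var. Partial Differential Equations \textbf{62} (2023), 21.

\bibitem{SST1} F. Stra, E. A. T. Svela and S. I. Trapasso, \emph{On the existence of optimizers for nonlinear time-frequency concentration problems: the Wigner distribution}, J. Math. Pures Appl. (2026); arXiv:2510.18683.

\bibitem{SST2} F. Stra, E. A. T. Svela and S. I. Trapasso, \emph{On the existence of optimizers for nonlinear time-frequency concentration problems: the Born--Jordan distribution}, arXiv:2605.10535.

\bibitem{ST} E. A. T. Svela and S. I. Trapasso, \emph{A quantum harmonic analysis approach to nonlinear time-frequency concentration}, arXiv:2605.28786.

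\bibitem{Wang} Y. Wang, \emph{Endpoint bounds for the Born--Jordan distribution}, arXiv:2609.08922.

\bibitem{Werner} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
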